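\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Set[2]{\left\{#1 \;\middle|\; \text{#2}\right\}}
\DeclareMathOperator{\ab}{ab}

\title{One maximal tree for the commutator subgroups of free groups and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Tomaszewski found a free generating set for the commutator subgroup of a free group that
consists of conjugates of the commutators $[x_i,x_j]$, and Putman found its analogue for a
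closed surface group. We give short proofs of both theorems. Tomaszewski's generators
are quotients of neighboring generators coming from a maximal tree, and from this
description one sees directly which of them the surface relation eliminates.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Write $F_n$ for the free group with basis $x_1,\ldots,x_n$. Its commutator subgroup is the
fundamental group of the cubical grid with vertex set $\Z^n$, so every maximal tree in this
grid provides it with free generators. The purpose of this note is to show that the much
more attractive free generating sets of Tomaszewski and Putman can be read off from one such tree.

\paragraph{Rank 2.}
The idea is already visible in the plane. Take the tree made of the vertical axis and all the
horizontal lines of the grid. Each vertical edge off the axis gives a free generator, and each edge
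on the axis gives the identity. A unit square has both of its horizontal sides in the tree, so the
loop around it is the quotient of the elements given by its two vertical sides. A sequence indexed by
$\Z$ whose $0^{\text{th}}$ term is the identity is determined by its successive quotients, and these
can be prescribed at will. The loops around the squares are therefore free generators as well.

\paragraph{Free groups.}
In higher rank, we keep only the squares that have two opposite sides in the tree. The
same reasoning then gives the following, where $[y,z]=y^{-1}z^{-1}yz$ and $y^z = z^{-1}yz$.

\begin{maintheorem}[Tomaszewski \cite{Tomaszewski}]
\label{maintheorem:free}
Let $n \geq 1$. Then
\[\Set{[x_i,x_j]^{x_i^{k_i} \cdots x_n^{k_n}}}{$1 \leq i < j \leq n$ and $k_i,\ldots,k_n \in \Z$}\]
is a free generating set for $[F_n,F_n]$.
\end{maintheorem}

\paragraph{Surface groups.}
The closed oriented surface of genus $g$ has fundamental group
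\[\pi = \left\langle x_1,\ldots,x_{2g} \mid [x_1,x_2][x_3,x_4] \cdots [x_{2g-1},x_{2g}] \right\rangle.\]
Here one discards the generators with $(i,j)=(1,2)$.

\begin{maintheorem}[Putman \cite{Putman}]
\label{maintheorem:surface}
Let $g \geq 1$. Then
\[\Set{[x_i,x_j]^{x_i^{k_i} \cdots x_{2g}^{k_{2g}}}}{$1 \leq i < j \leq 2g$, $(i,j) \neq (1,2)$, and $k_i,\ldots,k_{2g} \in \Z$}\]
is a free generating set for $[\pi,\pi]$.
\end{maintheorem}

Putman motivates Theorem \ref{maintheorem:surface} by suggesting that the conjugates of the surface
relation should eliminate the conjugates of $[x_1,x_2]$. He sets this approach aside because of the
difficulty of rewriting those relations in Tomaszewski's generators. We carry it out without
any explicit rewriting. The point is to sort the generators by their {\em second} index: those with
a given $j$ generate the same free factor as the edges of the grid in the $j^{\text{th}}$ direction.
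A conjugate of $[x_3,x_4]\cdots[x_{2g-1},x_{2g}]$ by a path in the tree crosses no non-tree edge in
the second direction, so it involves none of the generators that we want to eliminate.

\paragraph{Earlier proofs.}
Tomaszewski's argument, which we know through its description in \cite{Putman}, rests on lengthy
commutator calculations. Putman proves Theorem \ref{maintheorem:free} by induction on $n$, sorting the
generators by their first index. He cuts the Cayley graph of $F_{n-1} \times \Z$ into ladders, chooses a
maximal tree in each, applies the Seifert--van Kampen theorem, and then uses the Hopf property of
finite-rank free groups to turn a semidirect product into a free product. His proof of Theorem
\ref{maintheorem:surface} needs all of this, as well as a free product decomposition coming from a
$\Z^2$-cover of the surface, a change of basis, and the computation of the kernel of a retraction.

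The proofs below use one maximal tree, the identity \eqref{eqn:square}, and a first-order recurrence.
Several ingredients have precedents. The basis given by the tree is Schreier's \cite{Schreier}, and its
mirror image is displayed in the introduction of \cite{Putman}. Passing from a basis to the quotients
of neighboring elements, and recognizing these as commutators, is the device of
\cite[Lemmas 3.3 and 3.4]{Putman}. There it is one step in the surface case and is applied to certain
conjugates of the $x_j$; here we apply it directly to Schreier's basis. Our treatment of the surface
relation is an instance of the Reidemeister--Schreier method \cite[\S 2.3]{MKS}. Finally,
Panov and Veryovkin \cite{PanovVeryovkin} also start from a maximal tree in the grid, and use commutator
identities and a rank count to reach a different basis for $[F_n,F_n]$.

\paragraph{Outline.}
We prove Theorem \ref{maintheorem:free} in \S \ref{section:free} and Theorem \ref{maintheorem:surface}
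in \S \ref{section:surface}.

\paragraph{Conventions.}
Generating sets are regarded as indexed families. A family $(s_a)$ freely generates a group
$G$ if and only if for every family $(q_a)$ in any group $Q$, exactly one homomorphism $G \to Q$ takes each
$s_a$ to $q_a$. Paths are composed from right to left.

\section{The free group}
\label{section:free}

Set $K = [F_n,F_n]$. Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$ and let $V_i$ be the span of
$e_i,\ldots,e_n$, so that
\[0 = V_{n+1} \subset V_n \subset \cdots \subset V_1 = \Z^n.\]
For $k = (k_1,\ldots,k_n) \in \Z^n$ and $1 \leq j \leq n$, define
\[w(k) = x_1^{k_1} \cdots x_n^{k_n} \quad \text{and} \quad s_j(k) = w(k+e_j)^{-1}\, x_j\, w(k) \in K.\]
If $k \in V_j$, then $w(k+e_j) = x_j w(k)$ and hence $s_j(k)=1$.

\subsection{The maximal tree}

The only result that we quote is the following textbook fact \cite[Proposition 1A.2]{Hatcher}. Given a
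maximal tree in a connected based graph, associate to each edge the loop that goes out along the tree,
crosses the edge, and returns along the tree. The loops associated to the edges outside the tree then
freely generate the fundamental group.

\begin{lemma}[Schreier]
\label{lemma:tree}
The $s_j(k)$ with $1 \leq j \leq n$ and $k \notin V_j$ freely generate $K$.
\end{lemma}
\begin{proof}
The cover of the wedge of $n$ circles corresponding to $K$ has vertex set $\Z^n$, with an edge labeled $x_j$
from $k$ to $k+e_j$ for all $k$ and $j$. The edges with $k \in V_j$ form a maximal tree: it is
grown from the origin by attaching, for $j=n,\ldots,1$ in turn, a line in the direction $e_j$ at each
point of $V_{j+1}$. The path in this tree from $0$ to $k$ spells $w(k)$, so the loop associated to
the edge from $k$ to $k+e_j$ is $s_j(k)$.
\end{proof}

Let $H_j$ be the subgroup generated by the $s_j(k)$ with $k \in \Z^n$. Since $H_1 = 1$,
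Lemma \ref{lemma:tree} gives
\begin{equation}
\label{eqn:product}
K = H_2 \ast \cdots \ast H_n.
\end{equation}

\subsection{From edges to squares (Theorem \ref{maintheorem:free})}

We now change the basis of each factor separately.

\begin{lemma}
\label{lemma:squares}
The group $H_j$ is freely generated by
\[S_j = \Set{[x_i,x_j]^{w(k)}}{$1 \leq i<j$ and $k \in V_i$}.\]
\end{lemma}
\begin{proof}
Let $i<j$ and $k \in V_i$. Then $k+e_j$ also lies in $V_i$, so $w(k+e_i) = x_i w(k)$ and
$w(k+e_j+e_i) = x_i w(k+e_j)$. Thus $s_j(k+e_i) = w(k+e_j)^{-1} x_i^{-1} x_j x_i\, w(k)$, and
\begin{equation}
\label{eqn:square}
s_j(k+e_i)^{-1} s_j(k) = [x_i,x_j]^{w(k)}.
\end{equation}
In particular, $S_j \subset H_j$.

To check the universal property, choose elements $q_i(k)$ of a group $Q$ for all $i<j$ and $k \in V_i$.
By Lemma \ref{lemma:tree}, homomorphisms $H_j \to Q$ correspond bijectively, via $s_j(k) \mapsto f(k)$, to functions
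$f\colon \Z^n \to Q$ that equal $1$ on $V_j$. By \eqref{eqn:square}, we must show that exactly one such
function satisfies
\begin{equation}
\label{eqn:recurrence}
f(k+e_i)^{-1} f(k) = q_i(k) \quad \text{for all $k \in V_i$}
\end{equation}
for every $i<j$. Fix $i$. The set $V_i$ is the disjoint union of the lines $v + \Z e_i$ with $v \in V_{i+1}$.
On each line, \eqref{eqn:recurrence} is a first-order recurrence, which we can solve uniquely in both directions
from any initial value $f(v)$. So every function $V_{i+1} \to Q$ has a unique extension to $V_i$ satisfying
\eqref{eqn:recurrence}. Starting from $f=1$ on $V_j$ and extending for $i = j-1,\ldots,1$ gives the
unique solution on $V_1 = \Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:free}]
The set in the theorem is $S_2 \cup \cdots \cup S_n$, which freely generates $K$ by
\eqref{eqn:product} and Lemma \ref{lemma:squares}.
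\end{proof}

\section{The surface group}
\label{section:surface}

Keep the notation of \S \ref{section:free}, with $n = 2g$. Write the surface relator as
\[r = [x_1,x_2]\, c, \quad \text{where} \quad c = [x_3,x_4] \cdots [x_{n-1},x_n].\]
Set $H = H_3 \ast \cdots \ast H_n$ and $S = S_3 \cup \cdots \cup S_n$. (If $g=1$, then $c$ and $H$ are
trivial and $S$ is empty.) By \eqref{eqn:product} and Lemma \ref{lemma:squares}, we have $K = H_2 \ast H$, where
$H_2$ is free on the $[x_1,x_2]^{w(k)}$ with $k \in \Z^n$ and $H$ is free on $S$. We first show that
$r$ can take the place of $[x_1,x_2]$ in this basis.

\begin{lemma}
\label{lemma:relator}
The elements $r^{w(k)}$ with $k \in \Z^n$, together with $S$, freely generate $K$.
\end{lemma}
\begin{proof}
For $j \geq 3$ and all $k$ we have $s_j(k) \in H$, which says that $x_j\, w(k) H = w(k+e_j) H$. Since $c$ is
a word in $x_3^{\pm 1},\ldots,x_n^{\pm 1}$ whose exponent sums all vanish, it follows that
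$c\, w(k) H = w(k) H$. In other words, $c^{w(k)} \in H$. The endomorphism of $K = H_2 \ast H$ that fixes $H$ pointwise
and sends
\[[x_1,x_2]^{w(k)} \longmapsto [x_1,x_2]^{w(k)}\, c^{w(k)} = r^{w(k)}\]
is therefore an automorphism: its inverse is defined in the same way using $c^{-1}$ instead of $c$.
It carries the basis $S_2 \cup S$ to the family in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:surface}]
Let $N$ be the normal closure of $r$ in $F_n$. As $r \in K$, we have $[\pi,\pi] = K/N$. Every element
of $F_n$ has the form $w(k) u$ with $u \in K$, so $N$ is the normal closure in $K$ of the
elements $r^{w(k)}$. By Lemma \ref{lemma:relator}, the quotient $K/N$ is freely generated by
the image of $S$, which is the set in the theorem.
\end{proof}

\begin{remark}
All that we used about $c$ is that it lies in the commutator subgroup of $\langle x_3,\ldots,x_n \rangle$.
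For any $n \geq 2$ and any such $c$, the set $S$ thus freely generates the commutator subgroup of
$\langle x_1,\ldots,x_n \mid [x_1,x_2]\,c \rangle$.
\end{remark}

\begin{remark}
By Lemma \ref{lemma:relator}, the kernel of the surjection $K^{\ab} \to [\pi,\pi]^{\ab}$ is free abelian on the classes
of the $r^{w(k)}$. The conjugation action of $F_n/K = \Z^{2g}$ permutes these classes simply transitively, so this
kernel is isomorphic to $\Z[\Z^{2g}]$ as a module. This recovers \cite[Theorem F]{Putman}.
\end{remark}

\end{document}
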